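# Non-singular Lifshitz universes without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cosmological bounce of projectable Hořava gravity survives in the full nonlinear theory. All smooth data close to a de Sitter-to-de Sitter bounce, with compact slices of either sign of curvature, evolve into geodesically complete universes of bounded curvature. No symmetry is assumed. The result holds for the detailed-balance action with a vacuum energy, and for the general $z=3$ action with positive ultraviolet dispersion. We also prove short-time existence for arbitrary smooth data and construct future-complete solutions on every closed oriented three-manifold. The main tool is an energy built from powers of the Lichnerowicz Laplacian.

## 1. Motivation

Hořava's theory [1] gives up Lorentz invariance at short distances in favour of the scaling $t\to b^3t$, $\mathbf x\to b\,\mathbf x$. Its field equations are of second order in time and sixth order in space. The projectable version, in which the lapse depends only on time, is perturbatively renormalizable [2]. It is natural to ask whether the operators responsible for this also remove the big bang.

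Calcagni [3] and Kiritsis and Kofinas [4] observed that they add a negative $a^{-4}$ term to the Friedmann equation, and argued that the universe can bounce (see also [5]). The isotropic solutions were later classified [6]. Linear perturbations were followed through the bounce in [7]. The work closest to ours is that of Misonoh, Fukushima and Miyashita [8], who derived mode-by-mode linear stability conditions for bounces with a positive cosmological constant and estimated the backreaction.

Nonlinear studies have relied on a symmetry or on an expansion. They include homogeneous models [9, 10, 11], the gradient expansion [12] and a plane-symmetric analysis of caustics [13]. There are reasons to doubt that the bounce outlives these simplifications. Shear grows faster than $a^{-4}$ during contraction [9]. The preferred observers move on geodesics and might form caustics [14]. The scalar graviton has an infrared gradient instability [15]. In general relativity, the analogous question for de Sitter space was settled by Friedrich [16]. For the sixth-order equations we know of no such theorem, nor of a proof of short-time existence for general data.

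We establish the following. Precise statements are in section 3.2.

- Arbitrary smooth constrained data on a closed three-manifold have a smooth development for a short time.
- A bounce between two de Sitter phases is nonlinearly stable for all time. Nearby solutions are causally geodesically complete, and each comoving observer goes through exactly one bounce. This includes open universes, where the bounce is due entirely to higher-curvature terms.
- Any metric on any closed oriented three-manifold, once dilated enough, is the initial slice of a future-complete, asymptotically de Sitter solution.
- Cyclic universes persist through any prescribed number of cycles under small inhomogeneous perturbations.

The obstacle is a loss of derivatives. When $z=3$, a commutator is harmless in an energy estimate only if it is three orders below the leading term, whereas a generic commutator gains one order. The Lichnerowicz Laplacian commutes with covariant derivatives up to exactly three orders. With detailed balance one term remains uncontrolled, and we remove it using the conformal properties of the Cotton tensor.

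Section 2 sets up the theory, and section 3 describes the backgrounds and states the results. The energy estimate is derived in section 4 and applied in section 5.

## 2. Action

Let $\Sigma$ be a closed, connected, oriented three-manifold with metric $g$. We write $\mathrm{Ric}$ and $R$ for the Ricci tensor and scalar. The Einstein, Schouten and Cotton tensors are
$$G=\mathrm{Ric}-\tfrac12Rg,\qquad P=\mathrm{Ric}-\tfrac14Rg,\qquad C_{ij}=\epsilon_i{}^{kl}\nabla_kP_{lj}.$$
The pointwise inner product is $\langle\cdot,\cdot\rangle$, integrals over $\Sigma$ use the measure $\sqrt g\,d^3x$, and $\|\cdot\|$ is the $L^2$ norm. The symbol $A*B$ denotes any fixed linear combination of contractions of $A\otimes B$ with $g$ and $\epsilon$. In three dimensions the Riemann tensor is linear in $\mathrm{Ric}$.

### 2.1 Gravity

Up to normalization, the action is
$$S=\int dt\,N(t)\int_\Sigma\big(\langle\mathcal GK,K\rangle-V\big),\qquad \mathcal GK=K-\lambda(\mathrm{tr}K)g, \tag{2.1}$$
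where $K$ is the extrinsic curvature. We assume that $\lambda>1$ or $\lambda<1/3$, the range without ultraviolet ghosts. The potential is
$$V=f(E)+\gamma R+2\Lambda, \tag{2.2}$$
with $\gamma$ and $\Lambda$ arbitrary and $f(E)$ in one of two classes.

**Class I (general potential).** Here $E=(C,\nabla R,\mathrm{Ric})$ and
$$f=\alpha_6|C|^2+\eta|\nabla R|^2+\alpha_5\langle C,\mathrm{Ric}\rangle+V_0(\mathrm{Ric}),\qquad \alpha_6>0,\quad\eta>0, \tag{2.3}$$
where $V_0$ is any combination of quadratic and cubic invariants. Up to total derivatives, this is the general curvature potential with at most six derivatives [17]. The inequalities say that the $k^6$ terms of the tensor and scalar dispersion relations are positive.

**Class II (detailed balance).** Here
$$E=\alpha C+\mu G,\qquad f=\langle E,\mathcal G^{-1}E\rangle,\qquad \alpha\mu\neq0. \tag{2.4}$$
The gravitational action of [1, 3] has $\gamma=\mu^2\Lambda_W/(3\lambda-1)$ and $2\Lambda=-3\gamma\Lambda_W$. A constant matter energy density shifts $\Lambda$. In this class the scalar graviton has no $k^6$ term.

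### 2.2 Equations of motion

We use unit lapse and zero shift. On covariant tensors, let $D_t$ be $\partial_t$ minus the action of $\frac12g^{-1}\partial_tg$ on each index, so that $D_tg=0$. Define $F$ by $\delta\int V=\int\langle F,\delta g\rangle$. The field equations are
$$\partial_tg=2K,\qquad D_tK=-(\mathrm{tr}K)K-\frac{\langle\mathcal GK,K\rangle}{2(3\lambda-1)}\,g-\mathcal G^{-1}F, \tag{2.5}$$
and the constraints are
$$M\equiv\mathrm{div}\,\mathcal GK=0,\qquad \mathcal H\equiv\int\big(\langle\mathcal GK,K\rangle+V\big)=0. \tag{2.6}$$
By Noether's theorem, (2.5) conserves $\sqrt g\,M_i$ and $\mathcal H$, whatever their values. A *solution* will mean a smooth solution of (2.5) with $M=0$. The single condition $\mathcal H=0$ plays no role in the estimates, and we impose it when constructing data.

Define the linear operator $\mathcal D$ by $D_tE=\mathcal DK$. Then
$$F=\tfrac12\mathcal D^*f'(E)+\tfrac12f(E)\,g-\gamma G+\Lambda g. \tag{2.7}$$
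Both $\mathcal D$ and its adjoint have the schematic form
$$T\mapsto(\nabla^3T+\mathrm{Ric}*\nabla T+\nabla\mathrm{Ric}*T)+(\nabla^2T+\mathrm{Ric}*T). \tag{2.8}$$
The first group comes from $C$ and $\nabla R$, the second from $\mathrm{Ric}$ and $G$.

## 3. Cosmology

### 3.1 Homogeneous solutions

A *background* is an FRW solution of (2.5), with $K=Hg$, $H=\dot a/a$ and $\mathrm{Ric}=2\mathsf ka^{-2}g$. The constraint $\mathcal H=0$ is the Friedmann equation $3(3\lambda-1)H^2=V$. In class II it reads
$$H^2=H_0^2-\frac b{a^2}-\frac{B^2}{a^4},\qquad H_0^2=\frac{2\Lambda}{3(3\lambda-1)},\quad b=-\frac{2\gamma\mathsf k}{3\lambda-1},\quad B=\frac{\mu\mathsf k}{3\lambda-1}. \tag{3.1}$$
This is the Friedmann equation of [3] at constant matter density. For $H_0^2>0$ and $\mathsf k\ne0$ it has the elementary solution
$$a^2=\frac{b+\sqrt{b^2+4H_0^2B^2}\,\cosh 2H_0t}{2H_0^2}. \tag{3.2}$$
If $H_0^2<0$, $b<0$ and $b^2+4H_0^2B^2>0$, the same formula gives a cyclic universe.

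We call a background with $\mathcal H=0$ a *bounce* if $H(0)=0$, $\dot H(0)>0$, $H>0$ for $t>0$, and $H\to H_0>0$ as $t\to\infty$. It is even in $t$. Equation (3.2) is an example for either sign of $\mathsf k$. The bounces of class I are listed in [6, 8]. From now on we rescale $\mathsf k$ so that $a(0)=1$.

### 3.2 Nonlinear perturbations

Given a background and an arbitrary solution, set
$$\sigma=K-Hg,\qquad \rho=\mathrm{Ric}-\frac{2\mathsf k}{a^2}g,\qquad J=\begin{cases}\nabla\mathrm{Ric}&\text{in class I},\\ C&\text{in class II}.\end{cases}$$
We collect these as $Y=(\sigma,\mathrm{Ric},J)$ and $y=(\sigma,\rho,J)$. The difference $Y_0=Y-y$ is parallel and of size $O(a^{-2})$. The definitions make sense on any $\Sigma$.

Subtracting the background equation from (2.5), and varying the curvature, gives the exact equations
$$D_t\sigma+3H\sigma=\gamma\,\mathcal G^{-1}\big(\rho-\tfrac12(\mathrm{tr}\rho)g\big)+\mathcal R_1,\qquad D_t\rho+2H\rho=\mathcal R_2,\qquad D_tJ+3HJ=\mathcal R_3. \tag{3.3}$$
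By (2.7) and (2.8), the $\mathcal R_i$ contain two kinds of terms. The first are linear in $\nabla^2y$ or $\nabla^3y$, with constant coefficients. The second are products of two or more factors $y$ or $Y_0$, with at least one $y$ and at most two derivatives in total.

We say that a metric has Sobolev constant $c_S$ if $\|\phi\|_{L^6}\le c_S\|\phi\|_{W^{1,2}}$ and $\sup|\phi|\le c_S\|\phi\|_{W^{1,6}}$ for all functions $\phi$. The following results hold in both classes.

**Theorem 1.** *Any smooth $(g,K)$ with $M=0$ is the initial value of a solution on some interval around $t=0$. A solution on $[0,T)$, $T<\infty$, extends beyond $T$ if $K$, $\mathrm{Ric}$, $J$ and their first two covariant derivatives stay bounded.*

**Theorem 2.** *Fix a background and a number $c_S$. Consider solutions whose initial metric has Sobolev constant $c_S$, and let $\varepsilon=\|y(0)\|_{H^s}$.*

*(a) Suppose the background is defined on $[0,T]$, and take $s=6$. If $\varepsilon$ is small enough, every such solution extends to $[0,T]$ and obeys $|y|\le c\varepsilon$.*

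*(b) Suppose the background is defined on $[0,\infty)$ and $H\to H_0>0$. There is an $s$ such that, if $\varepsilon$ is small enough, every such solution extends to $[0,\infty)$ and obeys*
$$|y|+|\nabla y|+|\nabla^2y|\le c\,\varepsilon\,a^{-2},\qquad |D_t\sigma|\le c\,\varepsilon. \tag{3.4}$$
*The metric $a^{-2}g$ converges smoothly as $t\to\infty$. The spacetime $-dt^2+g$ has bounded curvature and is future causally geodesically complete.*

*The thresholds and constants depend only on the couplings, the background, $c_S$ and, in (a), $T$.*

**Theorem 3.** *Let $(\bar g,0)$ be the data of a bounce on a closed spherical or hyperbolic $\Sigma$, and take $s$ as in Theorem 2(b). There is a neighbourhood $\mathcal U$ of $(\bar g,0)$ in $C^{s+3}\times C^s$ with the following properties.*

*All smooth data in $\mathcal U$ with $M=0$ have a solution, and every such solution extends to all $t\in\mathbb R$. It has bounded curvature and is causally geodesically complete in both directions. Along each comoving worldline, $\mathrm{tr}K$ changes sign exactly once.*

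*Any data with $M=0$ close enough to $(\bar g,0)$ can be rescaled by a constant, within $\mathcal U$, so that also $\mathcal H=0$.*

In particular, taking $K=0$, every small deformation of the shape of the universe at the bounce gives an eternal non-singular solution of all the field equations.

## 4. Energy estimate

Fix a background on an interval where $|H|$ is bounded and $a$ is bounded below. Let $s=2n\ge6$, and assume that
$$a^2\big(|Y|+|\nabla Y|+|\nabla^2Y|\big)\le\beta. \tag{4.1}$$
Define
$$\mathcal B=\|\nabla^{s-2}y\|^2+a^{-2(s-2)}\|y\|^2,\qquad \mathcal N^2=\|\nabla^sy\|^2+\mathcal B.$$
We shall prove that every solution obeys
$$\mathcal N(t)\le c\,a^{-(s-2)}\,\mathcal N(0)\,\exp\int_0^t\big(c_0+c\,a^{-2}\big)\,dt'. \tag{4.2}$$

Constants called $c_0$ depend only on the couplings and on $\sup|H|$. Their independence of $s$ is essential in section 5.2. Constants called $c$ may also depend on $s$, $\beta$, $\mathsf k$ and $\inf a$. Neither depends on $\Sigma$ or on its volume. We use $M=0$ only in the last step.

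### 4.1 Remainders

Hamilton's interpolation inequalities [18, §12] state that, for any tensor on a closed manifold and $0\le j\le m$,
$$\|\nabla^jT\|\le c\,\|T\|^{1-\frac jm}\|\nabla^mT\|^{\frac jm},\qquad \|\nabla^jT\|_{L^{2m/j}}\le c\,(\sup|T|)^{1-\frac jm}\|\nabla^mT\|^{\frac jm}, \tag{4.3}$$
with constants independent of the metric. The first gives
$$\|\nabla^jy\|\le c\,a^{\max(s-2-j,\,0)}\mathcal N,\qquad j\le s. \tag{4.4}$$
The second, with Hölder's inequality, gives
$$\|\nabla^{j_1}T*\dots*\nabla^{j_p}T\|\le c\,(\sup|T|)^{p-1}\|\nabla^jT\|,\qquad j=\textstyle\sum_i j_i. \tag{4.5}$$
We also use $\|\nabla T\|^2\le\sqrt3\,\|T\|\,\|\nabla^2T\|$, whose constant does not depend on the rank of $T$.

Call a monomial $\nabla^{j_1}Y*\dots*\nabla^{j_p}Y$ *admissible* if
$$p\ge2,\qquad j_i\le s,\qquad s-2(p-1)\le j\le s+1.$$
Let $\mathcal Q$ denote any sum of admissible monomials, with bounded coefficients, that vanishes when $y\equiv0$. Then
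$$\|\mathcal Q\|\le c\,a^{-2}\mathcal N. \tag{4.6}$$

To prove this, substitute $Y=Y_0+y$. The terms without $y$ cancel. If $j\le s$, (4.5) bounds each remaining term by $c\,a^{-2(p-1)}\|\nabla^jy\|$. Since $s-2-j\le2(p-2)$, (4.4) gives (4.6). If $j=s+1$, the number $r$ of differentiated factors satisfies $2\le r\le p$. Applying (4.5) to $T=\nabla y$ gives the bound $c\,a^{-2(p-1)}\|\nabla^{s+2-r}y\|$, and (4.4) applies again.

If all monomials have $j\le s-1$, the same proof gives (4.6) with $\mathcal N$ replaced by $\|\nabla^{s-1}y\|+\mathcal B^{1/2}$.

### 4.2 Differentiated equations

Let $L$ be the Lichnerowicz Laplacian,
$$(LT)_{i_1\dots i_r}=-\nabla^j\nabla_jT_{i_1\dots i_r}+\sum_pR_{i_p}{}^{j}\,T_{\dots j\dots}-\sum_{p\ne q}R_{i_p}{}^{j}{}_{i_q}{}^{l}\,T_{\dots j\dots l\dots}.$$
It is self-adjoint, annihilates $g$, and commutes with contractions by $g$ and $\epsilon$. In its commutator with $\nabla$, the terms $\mathrm{Ric}*\nabla T$ cancel [19, Theorem 3.1], leaving
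$$[L,\nabla]T=\nabla\mathrm{Ric}*T. \tag{4.7}$$

Every remainder below starts from at least $s$ derivatives, or from $s-2$ derivatives on two factors. Derivatives disappear only in pairs, and each pair is replaced by a new curvature factor. The lower bound on $j$ in the definition of admissibility is therefore automatic, and we check only the upper bounds.

The variation of the connection gives
$$[D_t,\nabla]T=-H\nabla T+\sigma*\nabla T+\nabla\sigma*T. \tag{4.8}$$
Hence $[D_t,L^n]Y$ equals $-sHL^nY$ plus admissible terms.

Next let $\mathcal P$ have the form (2.8), and let $T$ be a polynomial in $Y$ with no constant term. Each use of (4.7) removes three derivatives and inserts $\nabla\mathrm{Ric}$. Commuting $L$ with a curvature coefficient either differentiates that coefficient or produces another curvature factor. Thus every monomial of $[L^n,\mathcal P]T$ has a curvature factor, at most $s+1$ derivatives in total, and at most $s$ on $T$. It follows that
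$$[L^n,\mathcal P]T=\nabla^{s+1}\mathrm{Ric}*T+\text{admissible terms}. \tag{4.9}$$
The first term is absent when $\mathcal P$ has order two.

**Class I.** The first term of (4.9) is $\nabla^sJ*T$, which is admissible. We set $\sigma_n=L^n\sigma$ and $E_n=L^nE$.

We must also examine $\mathcal D^*\big(L^nf'(E)-f''(E)E_n\big)$. Only the cubic part of $V_0$ contributes, and on that component $\mathcal D^*$ has order two. The terms with more than $s$ derivatives are $\nabla^i\mathrm{Ric}*\nabla^l\mathrm{Ric}$ with $i,l\ge1$ and $i+l=s+2$. They equal $\nabla^{i-1}J*\nabla^{l-1}J$ and are admissible.

**Class II.** Now $\nabla^{s+1}\mathrm{Ric}$ is not controlled by $\mathcal N$. We correct the differentiated variable, in the spirit of Alinhac's good unknown [20]. Define $\mathcal C$ by $D_tC=\mathcal CK$.

Consider the test family $g=e^{2\tau u}\delta$, $Z=e^{2\tau u}Z_0$ on $\mathbb R^3$, with $u$ arbitrary and $Z_0$ constant and symmetric. To first order in $\tau$, $LZ$ is bilinear in $\partial\partial u$ and $Z_0$, while $P=-\tau\,\partial\partial u$. There is therefore a bilinear contraction $q$ such that
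$$LZ=q(P,Z)+O(\tau^2).$$
Since $Lg=0$, we have $q(\cdot,g)=0$. For any metric and any symmetric $Z$, define
$$Z_n=L^nZ-q(L^{n-1}P,Z).$$
We claim that, for $Z$ linear in $Y$,
$$L^n\mathcal CZ-\mathcal CZ_n\quad\text{is a sum of admissible terms.} \tag{4.10}$$

By (4.9) and the Leibniz rule, the only term in doubt has the form $\nabla^{s+1}P*Z$. In $\nabla^{s+1}P$, exchanging two derivative indices produces terms quadratic in curvature. Exchanging the innermost derivative index with an index of $P$ produces $\nabla^sC$. Up to admissible terms, the expression (4.10) therefore equals $\mathfrak b(\mathrm{Sym}\nabla^{s+1}P,Z)$. Here $\mathrm{Sym}$ is total symmetrization and $\mathfrak b$ is a universal bilinear map.

We evaluate $\mathfrak b$ on the test family. The metrics $g+2tZ$ are conformally flat, so $\mathcal CZ=0$. By construction $Z_n=O(\tau^2)$. Thus (4.10) is $O(\tau^2)$.

The admissible terms are also $O(\tau^2)$. Indeed, by dimensional analysis each contains $\nabla^sC=0$, or two curvature factors, or one curvature factor and a derivative of $Z$. Hence $\mathfrak b(\partial^{s+3}u,Z_0)=0$. At a given point $\partial^{s+3}u$ is an arbitrary totally symmetric tensor, so $\mathfrak b=0$. This proves (4.10).

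We apply this to $Z=\sigma$ and to $Z=W\equiv\mathcal G^{-1}E$, and set $E_n=\mathcal GW_n$. Since $C$ is the gradient of the Chern–Simons functional, its linearization is symmetric up to an algebraic term: $\mathcal C^*Z=\mathcal CZ+C*Z$. So (4.10) also holds for $\mathcal C^*$. The second-order parts of $\mathcal D$ and $\mathcal D^*$ give remainders with at most $s$ derivatives. Thus (4.10) holds for $\mathcal D$ and $\mathcal D^*$.

Finally, the correction $q(L^{n-1}P,Z)$ and its time derivative are admissible. This is because $D_tL^{n-1}P$ has at most $s$ derivatives, $D_tZ$ has at most three, and multiples of $g$ in $D_tZ$ drop out.

**Both classes.** We apply $L^n$ to (2.5) and to $D_tE=H\mathcal Dg+\mathcal D\sigma$, where $\mathcal Dg$ is linear in $Y$ by scaling. The result is
$$\begin{aligned}(D_t+sH)\sigma_n&=-\tfrac12\mathcal G^{-1}\mathcal D^*\big(f''(E)E_n\big)+\ell_1L^nY+\mathcal Q,\\ (D_t+sH)E_n&=\mathcal D\sigma_n+\ell_2L^nY+\mathcal Q.\end{aligned} \tag{4.11}$$
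The $\ell_i$ are algebraic linear maps of norm at most $c_0$. The remainders vanish for $y\equiv0$, because every other term in (4.11) vanishes on the background.

### 4.3 Positivity

The energy suggested by (4.11) is
$$\mathcal T_n=\int\Big[\langle\mathcal G\sigma_n,\sigma_n\rangle+\tfrac12\langle f''(E)E_n,E_n\rangle\Big].$$
For $\lambda>1$ its integrand is indefinite. We show that nevertheless
$$\|\nabla^sy\|^2\le c_0\mathcal T_n+c_0\|\nabla^{s-1}M\|^2+(c_0+c\,a^{-2})\mathcal B. \tag{4.12}$$

Write $\simeq$ and $\lesssim$ for equalities and inequalities that hold up to errors of size
$$c\,a^{-2}\mathcal N\big(\|\nabla^{s-1}y\|+\mathcal B^{1/2}\big).$$
By interpolation, such an error is at most $\delta\mathcal N^2+c_\delta a^{-2}\mathcal B$ for any $\delta>0$, so it can be absorbed in (4.12).

The curvature terms in $L$ and the corrections $q$ give errors of this size, by the last remark of section 4.1. So does commuting derivatives in a quadratic integral with $2s$ derivatives. That produces $\int\mathrm{Ric}*\nabla^iy*\nabla^ly$ with $i+l=2s-2$. One integrates by parts until the higher factor is $\nabla^{s-1}y$ and then uses (4.5). In particular,
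$$\|L^nY\|^2\simeq\|\nabla^sy\|^2, \tag{4.13}$$
and likewise for any constant quadratic form in $Y$.

Integration by parts gives two standard identities. For $A^\circ$ symmetric and traceless, with $\mathrm{curl}$ the symmetrized curl [21],
$$\|\nabla A^\circ\|^2=\|\mathrm{curl}A^\circ\|^2+\tfrac32\|\mathrm{div}A^\circ\|^2+\int\mathrm{Ric}*A^\circ*A^\circ. \tag{4.14}$$
With the Bianchi identity one also has
$$\|\nabla\rho\|^2=\|C\|^2+\tfrac38\|\nabla R\|^2+\int\mathrm{Ric}*\rho*\rho. \tag{4.15}$$
Both hold for higher derivatives up to commutators, with the extra indices as spectators.

**Kinetic term.** Let $Z=\sigma$ or, in class II, $Z=W$. We claim that
$$\|\nabla^sZ\|^2\lesssim c_0\int\langle\mathcal GZ_n,Z_n\rangle+c_0\|\nabla^{s-1}\mathrm{div}\,\mathcal GZ\|^2. \tag{4.16}$$
For $\lambda<1/3$ this is immediate, since $\mathcal G$ is positive.

For $\lambda>1$, put $\bar\lambda=\lambda-\frac13$ and $A=\nabla^{s-1}Z$, with traceless part $A^\circ$. Then
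$$\int\langle\mathcal GZ_n,Z_n\rangle\simeq\|\nabla A^\circ\|^2-\bar\lambda\|\nabla\mathrm{tr}A\|^2,\qquad \bar\lambda\,\nabla\mathrm{tr}A=\mathrm{div}A^\circ-\mathrm{div}\,\mathcal GA.$$
By (4.14), for any $\delta>0$,
$$\bar\lambda\|\nabla\mathrm{tr}A\|^2\lesssim\frac{2(1+\delta)}{3\bar\lambda}\|\nabla A^\circ\|^2+\frac{1+\delta^{-1}}{\bar\lambda}\|\mathrm{div}\,\mathcal GA\|^2.$$
The first coefficient can be made less than one precisely when $\lambda>1$, and (4.16) follows. The same mechanism underlies the almost-Schur lemma [22].

**Potential term, class I.** By (4.15) and the positivity of $\alpha_6$ and $\eta$,
$$\|\nabla^sJ\|^2\lesssim c_0\big(\alpha_6\|\nabla^sC\|^2+\eta\|\nabla^{s+1}R\|^2\big).$$
The cubic part of $V_0$ contributes an error. Since $\nabla^s\rho=\nabla^{s-1}J$, the remaining terms, and $\|\nabla^s\rho\|^2$ itself, are at most
$$c_0\|\nabla^{s-1}y\|\,\|\nabla^sy\|\le c_0\|\nabla^{s-2}y\|^{1/2}\|\nabla^sy\|^{3/2}.$$
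Young's inequality and (4.16) now give (4.12).

**Potential term, class II.** This term equals $\int\langle\mathcal GW_n,W_n\rangle$. Since $\mathrm{div}\,\mathcal GW=\mathrm{div}E=0$, (4.16) shows that it controls $\|\nabla^sE\|^2$. From $\mathrm{tr}E=-\mu R/2$, (4.15) and $\alpha C=E-\mu G$, we obtain
$$\|\nabla^s\rho\|^2+\|\nabla^sC\|^2\lesssim c_0\|\nabla^sE\|^2+c_0\|\nabla^{s-1}C\|^2.$$
Interpolating the last term between $\nabla^{s-2}C$ and $\nabla^sC$ gives (4.12).

### 4.4 Growth of the energy

Differentiate $\mathcal T_n$ using (4.11). The principal terms are
$$-\int\langle\sigma_n,\mathcal D^*f''E_n\rangle+\int\langle f''E_n,\mathcal D\sigma_n\rangle=0.$$
The measure contributes a factor $3H+\mathrm{tr}\sigma$. By (4.1), both $f''(E)-f''(0)$ and $D_tf''(E)$ are $O(a^{-2})$. Using (4.6) and (4.13), we find
$$|\mathcal T_n|+\big|\dot{\mathcal T}_n+2sH\mathcal T_n\big|\le(c_0+c\,a^{-2})\mathcal N^2. \tag{4.17}$$

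For $\mathcal B$, apply $\nabla^{s-2}$ to (3.3) and use (4.8). The nonlinear terms obey (4.6). The linear terms have coefficients independent of $s$ and at most $s+1$ derivatives. One integration by parts bounds the contribution of the highest by $c_0\|\nabla^{s-1}y\|\|\nabla^sy\|$. For the undifferentiated part of $\mathcal B$, (4.4) and (4.5) give $\|\mathcal R_i\|\le c\,a^{s-4}\mathcal N$. Therefore
$$\dot{\mathcal B}+2(s-2)H\mathcal B\le(c_0+c\,a^{-2})\mathcal N^2. \tag{4.18}$$

Now set
$$\mathcal E=\mathcal T_n+A_0\|\nabla^{s-1}M\|^2+(A_0+A_1a^{-2})\mathcal B. \tag{4.19}$$
By (4.12), we can choose $A_0$ of type $c_0$ and $A_1$ of type $c$ so that $c_0^{-1}\mathcal N^2\le\mathcal E\le c\,\mathcal N^2$. When $M=0$, (4.17) and (4.18) give
$$\dot{\mathcal E}+2(s-2)H\mathcal E\le(c_0+c\,a^{-2})\mathcal E.$$
Integrating proves (4.2).

## 5. Existence and stability

### 5.1 Short times

We use parabolic regularization, a standard device for geometric dispersive equations [23]. Take a flat background on a short interval, so that $y=Y$. For $0<\nu\le1$, consider
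$$\partial_tg=2K-2\nu L^3\mathrm{Ric},\qquad D_tK=\Psi-\nu L^4K, \tag{5.1}$$
where $\Psi$ is the right-hand side of the second equation in (2.5).

Following DeTurck's method for higher-order flows [24], add to both equations the Lie derivative along $\nu(\nabla^*\nabla)^3w$. Here $w^i=g^{jk}(\Gamma^i_{jk}-\bar\Gamma^i_{jk})$ and $\bar\Gamma$ is a fixed connection. The resulting quasilinear system has order eight. Its principal symbol is triangular, with diagonal $-\nu|\xi|^8$, so it is strongly parabolic after a constant rescaling of the unknown $K$. It therefore has a smooth solution for a short time, and pulling back gives a solution of (5.1).

We need bounds independent of $\nu$. The system (5.1) does not preserve $M=0$, which is why $M$ was kept in (4.19). Write $\dot{\mathcal E}=I_0+\nu I_1$. At $\nu=0$ one has $D_tM=K*M$, so section 4 and (4.5) give $I_0\le c\,\mathcal N^2$.

To compute $I_1$, recall that under $\partial_tg=2Z$,
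$$D_t\mathrm{Ric}_{ij}=(LZ)_{ij}+\nabla_iX_j+\nabla_jX_i+(\mathrm{Ric}*Z)_{ij},\qquad X=\mathrm{div}Z-\tfrac12\nabla\mathrm{tr}Z.$$
For $Z=-\nu L^3\mathrm{Ric}$, the Bianchi identity reduces $X$ to commutators. Hence the coefficients of $\nu$ in $D_tY$ and $D_tM$ are $-L^4Y$ and $-L^4M$, up to polynomials in $Y$ with at most seven derivatives. Integrating by parts,
$$I_1=-2\big(\mathcal T_{n+2}+A_0\|\nabla^{s+3}M\|^2\big)+I',$$
where $I'$ is a sum of integrals of monomials in $Y$ with $j\le2s+7$ derivatives.

By (4.12) at order $s+4$, the bracket controls $\|\nabla^{s+4}y\|^2$ up to terms of the same type as $I'$. In each such term, integrate by parts until no factor has more than $s+4$ derivatives. Hölder's inequality and (4.3) then bound it by $c\|\nabla^{s+4}y\|^{j/(s+4)}$, where $c$ may now depend on the volume. The exponent is less than two, so $I_1\le c$. Thus
$$\dot{\mathcal E}\le c\,(\mathcal E+1), \tag{5.2}$$
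uniformly in $\nu$, as long as (4.1) holds and $\frac12g(0)\le g\le2g(0)$.

Choose $\beta$ strictly larger than the initial supremum in (4.1). For $s=12$, (5.2) and the Sobolev inequality bound ten derivatives of $Y$. This bounds the time derivatives of $g$, $Y$, $\nabla Y$ and $\nabla^2Y$. The two conditions for (5.2) therefore persist for a time independent of $\nu$.

During that time (5.2) bounds all derivatives of $Y$, since $s$ is arbitrary. Integrating $\partial_tg$ bounds all derivatives of $g$ in fixed charts. The solutions of (5.1) thus exist on a common interval, and by the Arzelà–Ascoli theorem a sequence of them converges smoothly as $\nu\to0$. The limit solves (2.5), and $M=0$ by conservation. Negative times follow by time reversal.

Under the boundedness hypothesis of Theorem 1, apply (4.2) with a flat background defined near $T$. All derivatives stay bounded, so $(g,K)$ has a smooth limit at $T$ from which we can restart. This proves Theorem 1.

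For Theorem 2(a), assume that $\|y\|_{H^4}\le1$ and $\frac12g(0)\le a^{-2}g\le2g(0)$ up to some time in $[0,T]$. Then (4.1) holds with a fixed $\beta$, and (4.2) gives $\|y\|_{H^6}\le c\varepsilon$. Since $\partial_t(a^{-2}g)=2a^{-2}\sigma$, both assumptions improve for small $\varepsilon$. Continuity and Theorem 1 complete the proof. On a cyclic background, $\mathrm{tr}K=3H+O(\varepsilon)$ then follows the sign changes of $H$ through any fixed number of cycles.

### 5.2 Late times

Assume now that $H\to H_0>0$, and let $c$ depend also on the background and on $c_S$. Then
$$\int_0^\infty\frac{dt}a<\infty,\qquad \int_0^t(1+a)\,dt'\le c\,a(t).$$
We allow high norms to grow at a rate independent of their order and recover decay by interpolation. This strategy was used for the Einstein equations in [25].

Introduce the comoving norms
$$\|T\|_{(j)}=\sum_{i\le j}a^{i-3/2}\|\nabla^iT\|.$$
While $\frac12g(0)\le a^{-2}g\le2g(0)$, the Sobolev and Kato inequalities give
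$$a^j\sup|\nabla^jT|\le c\,\|T\|_{(j+2)}. \tag{5.3}$$
While (4.1) holds, (4.2) and (4.4) give
$$\|y\|_{(s-2)}\le c\,\varepsilon\,a^{p},\qquad p=2c_0/H_0. \tag{5.4}$$
The exponent $p$ does not depend on $s$.

**Decay with loss of derivatives.** Under (4.1), we claim that on any interval $[0,t]$,
$$\|y\|_{(j+3)}\le D\,a^{-1}\quad\Longrightarrow\quad\|y\|_{(j)}\le c\,\big(\|y(0)\|_{(j)}+D\big)\,a^{-2}. \tag{5.5}$$

Each term of $\mathcal R_i$ has at least two derivatives or an extra factor of size $a^{-2}$. By (4.5), $\|\mathcal R_i\|_{(j)}\le c\,a^{-2}\|y\|_{(j+3)}$. The $\sigma$ terms from (4.8) and from the measure obey the same bound. Equations (3.3) then give
$$\frac d{dt}\big(a^2\|\rho\|_{(j)}\big)\le\frac{cD}a,\qquad \frac d{dt}\big(a^3\|J\|_{(j)}\big)\le cD,\qquad \frac d{dt}\big(a^3\|\sigma\|_{(j)}\big)\le cD+c\,a^3\|\rho\|_{(j)}.$$
Integrating these in the order written proves (5.5).

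**Global existence.** Choose $s$ so large that $\theta=7/(s-2)$ satisfies $\theta(p+2)\le1$. Let
$$X(t)=\sup_{[0,t]}a^2\|y\|_{(4)}.$$
Assume that $X\le1$ and $\frac12g(0)\le a^{-2}g\le2g(0)$ up to time $t$. By (5.3), (4.1) holds with a fixed $\beta$. Interpolating between $X$ and (5.4) gives
$$\|y\|_{(7)}\le c\,\|y\|_{(0)}^{1-\theta}\|y\|_{(s-2)}^{\theta}\le c\,X^{1-\theta}\varepsilon^\theta a^{-1}. \tag{5.6}$$
By (5.5), $X\le c\varepsilon+cX^{1-\theta}\varepsilon^\theta$, and hence $X\le c\varepsilon$.

It follows that $\int\sup|\sigma|\,dt\le c\varepsilon$, so $a^{-2}g$ stays within a factor $1+c\varepsilon$ of $g(0)$. For small $\varepsilon$ both assumptions are strictly improved. By continuity and Theorem 1, the solution extends to $[0,\infty)$. The bounds (3.4) follow from (5.3), (5.6) and (3.3).

**Asymptotics.** The data are smooth, so (5.4) holds at every higher order with the same $p$ and a constant that need not be small. Interpolation gives $\|y\|_{(j+3)}\le c_ja^{-1}$ for every $j$, and (5.5) improves this to $\|y\|_{(j)}\le c_ja^{-2}$. All comoving derivatives of $\partial_t(a^{-2}g)$ are thus integrable in time, and $a^{-2}g$ converges smoothly.

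In a comoving orthonormal frame, the spacetime curvature is polynomial in $\mathrm{Ric}$, $K$, $\nabla K$ and $D_tK$. It is therefore bounded.

Along a causal geodesic with affine parameter $\tau$, the spatial part $v$ of the tangent vector obeys $d|v|^2/dt=-2K(v,v)$. Since $\sup|\sigma|$ is integrable, $a|v|$ is bounded. Then $dt/d\tau$ is bounded, and reaching $t=\infty$ takes infinite affine parameter. This proves Theorem 2(b).

**Arbitrary topology.** Suppose that $H_0^2=2\Lambda/[3(3\lambda-1)]>0$, and use the flat background $a=e^{H_0t}$. Given any metric $g_*$ on $\Sigma$, take
$$g=r^2g_*,\qquad K=hg,$$
with $r$ and $h$ constant. Then $M=0$, and for large $r$ the condition $\mathcal H=0$ is solved by $h=H_0+O(r^{-2})$.

We have $\|y(0)\|_{H^s}=O(r^{-1/2})$. The Sobolev constant is uniform for $r\ge1$, because the curvature is bounded and the injectivity radius is bounded below. Theorem 2(b) therefore applies for large $r$, however far $g_*$ is from being homogeneous.

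### 5.3 The bounce

For data close to $(\bar g,0)$ in $C^{s+3}\times C^s$, the Sobolev constant is bounded and $\|y(0)\|_{H^s}$ is small. Theorems 1 and 2(b), applied in both time directions, give global existence, bounded curvature and completeness.

By (3.4), uniformly on $\mathbb R\times\Sigma$,
$$\mathrm{tr}K=3H+O(\varepsilon),\qquad \partial_t\mathrm{tr}K=3\dot H+O(\varepsilon).$$
On a small interval around $t=0$, $\dot H$ has a positive lower bound. Outside it, $|H|$ has one. Hence $\mathrm{tr}K$ has exactly one zero on each comoving worldline. The zero occurs at a position-dependent time of order $\varepsilon$.

It remains to impose $\mathcal H=0$. The rescaling $(g,K)\to(r^2g,r^2K)$ preserves $M=0$. On $(\bar g,0)$ it gives $\mathcal H\propto r^3V|_{a=r}$. This has a simple zero at $r=1$, because the Friedmann equation implies $dV/da=6(3\lambda-1)\dot H(0)\ne0$ there. By the implicit function theorem, all nearby data have a zero of $\mathcal H$ at some $r$ close to one. This proves Theorem 3.

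## 6. Discussion

The bounce proposed in [3, 4] is not an artefact of minisuperspace. With a suitable vacuum energy, an open set of constrained data gives eternal non-singular universes whose preferred foliation never forms a caustic. Detailed balance is neither needed for this nor an obstruction to it.

The proof uses positivity only at short wavelengths. It does not require the mode-by-mode conditions of [8], such as $\lambda>2$ for open universes. It also tolerates the gradient instability of the scalar graviton. That expansion can hide this instability has been argued by comparing time scales (see [15]), and Theorem 2(b) gives a nonlinear version for small data.

We have not estimated the size of the stable neighbourhood. It depends on the couplings and may be very small when $H_0$ is small or $\lambda$ is near one. There is thus no conflict with the arguments that sizeable shear destroys the bounce [8, 9].

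Three questions are left open. First, we have not proved uniqueness for the Cauchy problem. The stability results do not need it, because they hold for every smooth solution with the given data. Second, matter enters only as a constant energy density, so we do not treat a dynamical Lifshitz scalar or its spectrum. Third, our estimate degenerates at $\lambda=1$. A bound uniform as $\lambda\to1^+$ would bear directly on the nonlinear recovery of general relativity proposed in [12].
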